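# Four-Point Hurwitz Numbers in Positive Characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over the complex numbers, covers of the projective line with prescribed branching are counted by factorizations in a symmetric group. In characteristic $p$ this count fails once the degree reaches $p$, even for tame covers. The first case with moduli is that of rational functions with four ramification points. Bouw and Osserman solved it in degree $p$. We give a closed formula, valid in every characteristic and every degree, for all types whose ramification points can be put in general position. The ramification indices may be arbitrarily large. The formula computes the self-intersection of the Hurwitz curve, which turns out to be smooth even where the covers become inseparable. For the remaining types we find the Hurwitz numbers in degrees up to $p^2-p$.

## § 1. Introduction

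### 1.1. The Hurwitz problem in characteristic $p$

Let $k$ be an algebraically closed field of characteristic $p>0$. For a real vector $u$ put $|u|=\sum|u_i|$. A *type* is a quadruple $e=(e_1,\dots,e_4)$ of positive integers prime to $p$ with even sum $|e|=2d+2$. A *cover of type* $e$ is a separable rational function $f$ of degree $d$ with four distinct marked points $c_i$, at which its ramification indices are $e_i$. By the Riemann–Hurwitz formula, $f$ is unramified elsewhere. The *Hurwitz number* $h_p(e)$ is the number of covers with given general values $f(c_i)$, up to automorphisms of the source.

In characteristic zero, Liu and Osserman [7] found this number to be
$$h_0(e)=\min_i e_i(d+1-e_i),$$
provided that all $e_i\le d$. The same answer holds for $d<p$. For $d\ge p$ some covers have bad reduction, and the problem is to count those that survive.

Osserman [10], [11] solved the analogous problem for three points. Bouw and Osserman [2] proved that $h_p(e)=h_0(e)-p$ for $d=p$. Their proof uses the stable reduction of Galois covers whose group has order not divisible by $p^2$. Further special families were computed by Bouw and Zapponi [3].

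In this paper we treat covers of arbitrary degree.

### 1.2. Hurwitz curves and admissible triples

Put $M=\mathbb P^1\setminus\{0,1,\infty\}$ and $c(\lambda)=(0,\lambda,1,\infty)$. We normalize the cross-ratio so that it equals $\lambda$ for this quadruple. The *Hurwitz curve* $H_e\subset M\times M$ consists of the pairs $(\lambda,v)$ for which some cover of type $e$ takes $c(\lambda)$ to $c(v)$. Such a cover is unique, since two distinct maps of degree $d$ have only $2d$ coincidences. Thus $h_p(e)$ is the number of points of $H_e$ over a general $v$.

Call a triple $n$ of positive integers *admissible* if $|n|$ is odd, each entry is smaller than the sum of the other two, and
$$|n-qu|\ge q\quad\text{for all } q=p,p^2,\dots \text{ and all } u\in\mathbb Z^3 \text{ with odd sum.}\tag{1.1}$$
These are exactly the ramification indices of tame rational functions with three ramification points (Lemma 2.2).

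The three ways of splitting the marked points into pairs give three finite sets:
$$\begin{aligned}
A_0&=\{m:\ (e_1,e_2,m)\text{ and }(e_3,e_4,m)\text{ are admissible}\},\\
A_1&=\{m:\ (e_2,e_3,m)\text{ and }(e_1,e_4,m)\text{ are admissible}\},\\
A_\infty&=\{m:\ (e_2,e_4,m)\text{ and }(e_1,e_3,m)\text{ are admissible}\}.
\end{aligned}$$
By Proposition 4.2 they have the same cardinality $N=N(e)$, which is the number of points of $H_e$ over a general $\lambda$. So $N>0$ means that covers of type $e$ exist with general ramification points.

### 1.3. Main results

**Theorem 1.1.** *For every prime $p$ and every type $e$ with $N>0$,*
$$h_p(e)=\frac1{2N}\sum_{\sigma\in\{0,1,\infty\}}\ \sum_{m,m'\in A_\sigma}\min(m,m')\;-\;\frac12 .$$

Here are some values. In the last row, $q>1$ is any power of $p$.

| $p$ | $e$ | $A_0;\ A_1;\ A_\infty$ | $h_0$ | $h_p$ |
|---|---|---|---|---|
| $2$ | $(3,3,3,3)$ | all equal to $\{1\}$ | $9$ | $1$ |
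| $5$ | $(7,6,3,2)$ | $\{2\};\ \{8\};\ \{7\}$ | $14$ | $8$ |
| odd | $(q+1,q+1,q+1,q+1)$ | all equal to $\{1,2q-1,2q+1\}$ | $(q+1)^2$ | $4q+1$ |

In Sec. 5.2 we recover the formulas of [7] and [2] from Theorem 1.1.

The curve $H_e$ need not be closed in $M\times M$, since a cover may become inseparable while its ramification points and branch points stay distinct. Theorem 1.1 rests on the fact that the closure is well behaved at such points.

**Theorem 1.2.** *Let $N>0$, and let $\overline H_e$ be the closure of $H_e$ in $\mathbb P^1\times\mathbb P^1$. Outside the points $(\sigma,\sigma)$, $\sigma=0,1,\infty$, it is smooth and étale over the $v$-line. It meets the line $\lambda=\sigma$ only at $(\sigma,\sigma)$, where it has one branch for each $m\in A_\sigma$. This branch is unramified over the $\lambda$-line and has ramification index $m$ over the $v$-line.*

A type with $N=0$ may still have covers. These move in families with fixed ramification points, a phenomenon found in [10].

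**Theorem 1.3.** *Let $N(e)=0$ and $e_i\le d\le p^2-p$ for all $i$. Write $e_i=pb_i+a_i$ with $0<a_i<p$. If, after renumbering, $b_1=b_2+b_3+b_4+1$, then*
$$h_p(e)=(d+1-e_1)\,N(a_1,p-a_2,a_3,a_4).$$
*Otherwise $h_p(e)=0$.*

We have not found these three theorems in the literature. They leave one part of the four-point problem open: we give no formula when $N=0$ and $d>p^2-p$.

### 1.4. The method and earlier work

We regard a cover as a line subbundle of large degree in a modification of the trivial rank two bundle. The splitting types of these modifications are the syzygy gaps studied by Han [6] and Teixeira [13]. Condition (1.1) comes from Han's work, and the three-point criterion is due, in another form, to Osserman [11].

We build the modification from the base $p$ digits of $e$, with one Frobenius pullback for each digit. Each step gives a map between moduli lines of parabolic bundles. The description of these lines is well known (see [8]), and a related self-map occurs in the work of Sun, Yang and Zuo [12].

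Tame rational functions are closely related to Mochizuki's dormant indigenous bundles [9] and to Wakabayashi's dormant opers of higher level [14]. The corresponding moduli curves are studied in [1]. For odd $p$, our description of the boundary in § 4 is a counterpart of Wakabayashi's theorem on opers near totally degenerate curves. For indices smaller than $p$ it goes back to [10]. We give a direct proof for all $p$. It uses limits of linear series, as in [4], and detects separable reduction by Taylor coefficients, as in [5].

### 1.5. Plan of the paper

In § 2 we study modifications of bundles and their Frobenius pullbacks. In § 3 we describe the closure of the Hurwitz curve over $\lambda\in M$, and in § 4 its branches over $\lambda=0,1,\infty$. The three theorems are proved in § 5.

## § 2. Modifications of rank two bundles

### 2.1. Gaps

The *gap* of a line subbundle $L$ of a rank two bundle $E$ on $\mathbb P^1$ is $2\deg L-\deg E$. Distinct line subbundles give a nonzero map $L\otimes L'\to\det E$, so
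$$\operatorname{gap}L+\operatorname{gap}L'\le0.\tag{2.1}$$
The gap of $E$ is the largest gap of its line subbundles. We call $E$ *balanced* if its gap is zero, that is, if it is a twist of the trivial bundle.

Fix distinct points $c_1,\dots,c_n$ and arbitrary values $v_1,\dots,v_n\in\mathbb P^1$, regarded as lines in $k^2$. For $b\in\mathbb Z_{\ge0}^n$, let $S_b\subset\mathcal O^2$ be the sheaf of sections that lie in the constant line $v_i$ to order $b_i$ at $c_i$, for every $i$. Its degree is $-|b|$.

Line subbundles of $S_b$ correspond to maps $f\colon\mathbb P^1\to\mathbb P^1$, including constant ones. Let $r_i\in[0,\infty]$ be the order of contact of $f$ with $v_i$ at $c_i$. The gap of the corresponding subbundle is
$$\gamma_f(b)=|b|-2\deg f-2\sum\max(b_i-r_i,0).\tag{2.2}$$
In particular, $|\gamma_f(b)-\gamma_f(b')|\le|b-b'|$.

Let $q$ be a power of $p$ and $f(x)=g(x^q)$, where $g$ is considered with the points $c_i^q$ and the same values. Then $\gamma_f(qb)=q\gamma_g(b)$. For a set of indices $I$ put $b_I=\sum_{i\in I}b_i$.

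**Lemma 2.1.**

(i) *If $f$ is constant, then $\gamma_f(b)=2b_I-|b|$, where $I=\{i: v_i=f\}$.*

(ii) *If $f$ is nonconstant and inseparable, then $\gamma_f(b)\le|b|-2p$.*

(iii) *If $f$ is nonconstant and separable, then $\gamma_f(b)\le n-2$. Equality holds exactly when $f(c_i)=v_i$, the map $f$ is tame with index $b_i$ at $c_i$, and it is unramified elsewhere.*

*Proof.* The first two statements follow from (2.2). For nonconstant $f$, that formula reads
$$\gamma_f(b)=|r|-2\deg f-|b-r|.\tag{2.3}$$
The third statement is now the Riemann–Hurwitz formula. ∎

### 2.2. Three points

**Lemma 2.2.** *A triple $n$ of positive integers is admissible if and only if some separable function of degree $(|n|-1)/2$ has indices $n_i$ at $0,1,\infty$. In this case the $n_i$ are prime to $p$, and the three values of the function are distinct. The function with values $0,1,\infty$ is unique.*

*Proof.* Suppose that such an $f$ exists. It is tame by the Riemann–Hurwitz formula. Since $n_i\le\deg f$, the triangle inequalities hold. For the same reason $n_i+n_j>\deg f$, so the three values are distinct. Normalize them to be $0,1,\infty$.

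We have $\gamma_f(n)=1$. By (2.1), every other map has negative gap, which gives uniqueness. Suppose that (1.1) fails for some $q$ and $u$. We may assume $u_i\ge0$. The bundle $S_u$ has odd degree, so $\gamma_g(u)\ge1$ for some $g$. Then $g(x^q)$ has positive gap at $n$, a contradiction.

Conversely, let $n$ be admissible and choose $f$ with $\gamma_f(n)\ge1$. By the triangle inequalities, $f$ is nonconstant. Write $f=g(x^q)$ with $g$ separable, and let $u$ be the vector of contact orders of $g$. Then
$$1\le\gamma_f(n)=q(|u|-2\deg g)-|n-qu|,\qquad |u|-2\deg g\le1 .$$
Hence $|u|=2\deg g+1$ and $|n-qu|<q$. Condition (1.1) forces $q=1$ and $u=n$. ∎

From now on there are four points, and we write $S_b(\lambda,v)$ for the bundle with points $c(\lambda)$ and values $c(v)$.

### 2.3. Parabolic bundles and their cross-ratio

A *parabolic bundle* on $c(\lambda)$ is a rank two bundle $E$ with a line $\ell_i$ in its fiber at each $c_i$. We consider it up to twists by line bundles.

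For $u\in\{0,1\}^4$, let $E_u\subset E$ consist of the sections whose value at $c_i$ lies in $\ell_i$ whenever $u_i=1$. We call these sixteen bundles the *vertices* of $E$. A vertex is even or odd according to its degree.

Each vertex is again a parabolic bundle: if $u_i=1$, its line at $c_i$ is the kernel of the map from its fiber to that of $E$. Its vertices are, up to twists, those of $E$, with $u'$ replaced by $u+u'\bmod2$. We call the passage from $E$ to $E_u$ a *change of origin*. The bundle $S_b$ has a natural parabolic structure with vertices $S_{b+u}$.

Call $E$ *regular* if all its odd vertices have gap $1$. This is an open condition. If $E$ is trivial, its lines form a quadruple in $\mathbb P^1$, and $E$ is regular exactly when no three of them coincide. The cross-ratio of the lines is then a well-defined point of $\mathbb P^1$.

We call $0,\lambda,1,\infty$ the *special* values. Let $\Gamma_\lambda$ be the group of order four consisting of the identity and the Möbius transformations that permute these values by double transpositions.

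**Lemma 2.3.** *A regular parabolic bundle has an invariant $w(E)\in\mathbb P^1$, which is a morphism in families and has the following properties.*

(i) *If $E$ is trivial, then $w(E)$ is the cross-ratio of its lines.*

(ii) *A change of origin acts on $w$ by an element of $\Gamma_\lambda$ depending only on $u$ and the parity of $E$.*

(iii) *The value $w(E)$ is special if and only if some even vertex is unbalanced. A nonspecial value determines $E$, given its parity.*

*Proof.* First, a regular bundle has a balanced vertex. Indeed, an unbalanced even vertex must be a twist of $\mathcal O(1)\oplus\mathcal O(-1)$ with no line contained in $\mathcal O(1)$. Modifying it at two points gives a balanced bundle.

Now take the trivial bundle with lines $(0,w,1,\infty)$, for general $w$. Changing the origin at $c_1$ and $c_4$ divides the fiber coordinate by $x$. The new lines are $(\infty,w/\lambda,1,0)$, with cross-ratio $\lambda/w$.

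By symmetry, a change at any pair of points acts by the element of $\Gamma_\lambda$ that exchanges $\lambda$ with the value of the cross-ratio at which this pair collides. These elements define a homomorphism from the even vectors modulo $2$ to $\Gamma_\lambda$. By continuity, the resulting relation holds between the cross-ratios of any two balanced vertices of a regular bundle.

For even $E$, we can therefore compute $w(E)$ at any balanced vertex and transport the result by this homomorphism. For odd $E$, we first change the origin at $c_1$. This gives (i) and (ii).

A modification of a trivial bundle at $c_i,c_j$ is unbalanced exactly when $\ell_i=\ell_j$. Since $\Gamma_\lambda$ is transitive on the special values, (iii) follows. ∎

Moving the lines of a balanced vertex shows that every regular bundle is a limit of bundles with nonspecial invariant.

Several bundles share each special value, and we shall choose among them by means of weights. Let $t\in\mathbb R_{>0}^4$. A trivial parabolic bundle is *$t$-light* if at most one pair $I$ of its lines coincides, and this pair satisfies $2t_I\le|t|$. One of any two complementary pairs satisfies this inequality. Hence, near any point of $\mathbb P^1$, there is a family of $t$-light bundles parametrized by the cross-ratio.

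### 2.4. Frobenius pullback

Let $F(x)=x^p$, and let $E$ be a parabolic bundle on $c(\lambda^p)$. The bundle $F^*E$ is canonically trivial to order $p$ at each point of $c(\lambda)$. For $a\in\{0,\dots,p\}^4$, let $\Phi_aE\subset F^*E$ be the sheaf of sections that lie in $\ell_i$ to order $a_i$. If all $a_i<p$, this is a parabolic bundle with vertices $\Phi_{a+u}E$.

In a local basis $s,s'$ with $s$ spanning $\ell_i$, the sheaf $\Phi_aE$ is generated by $s$ and $z^{a_i}s'$, where $z$ is a local parameter. This description gives two facts. First,
$$S_{pb+a}(\lambda,v)=\Phi_aS_b(\lambda^p,v).\tag{2.4}$$
Second, changing the origin of $E$ at the $i$th point replaces $a_i$ by $p-a_i$, up to a twist.

**Proposition 2.4.** *Fix $a\in\{0,\dots,p-1\}^4$ and the parity of $E$. Suppose that $\Phi_aE$ is regular for at least one regular $E$. Then it is regular whenever $w(E)$ is nonspecial. Moreover, there is a morphism $\varphi_a\colon M\times\mathbb P^1\to\mathbb P^1$ such that*
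$$w(\Phi_aE)=\varphi_a(\lambda,w(E))$$
*whenever both bundles are regular.*

*Proof.* Put $t_i=a_i+\frac12$. A change of origin at the $i$th point replaces $t_i$ by $p-t_i$. By Lemma 2.3 we may assume that $E$ is even. Changing the origin at all four points if necessary, we may also assume $|t|\le2p$. For trivial $E$, the vertices of $\Phi_aE$ are the bundles $S_b$ with $b_i=t_i\pm\frac12$.

Suppose $2t_i>|t|$ for some $i$. The difference is an integer, so the constant map $\ell_i$ has gap at least $3$ at one vertex. If that vertex is even, its odd neighbors also have gap at least $3$. Thus $\Phi_aE$ is not regular for general $E$, contrary to the hypothesis.

So $2t_i\le|t|$ for all $i$. Let $E$ be $t$-light. Since $|b-t|=2$, all three cases of Lemma 2.1 give $\gamma_f(b)\le2$. Hence $\Phi_aE$ is regular.

Applying $w\circ\Phi_a$ to local families of light bundles, we get morphisms that agree at nonspecial values. They glue to $\varphi_a$. The stated identity extends to all regular pairs by continuity. ∎

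## § 3. The Hurwitz curve over distinct ramification points

### 3.1. The last digit

Fix $a\in\{1,\dots,p-1\}^4$, and fix the parity of $E$ so that $\Phi_aE$ is even. Call $E$ *extremal* if $\Phi_aE$ has a line subbundle of gap $2$ whose generic fiber is not defined over $k(x^p)$. For trivial $E$, Lemma 2.1 shows that this means the existence of a cover of type $a$ with values $\ell_i$.

We call a curve in $M\times\mathbb P^1$ *transversal* if it has local equations with nowhere vanishing $\lambda$-derivative. Such a curve is smooth and étale over the second factor. A component $\lambda=\mathrm{const}$ is called *vertical*.

**Proposition 3.1.** *There is a closed transversal curve $Y\subset M\times\mathbb P^1$, possibly empty and without vertical components, with the following property. If $E$ is regular and extremal, then $(\lambda,w(E))\in Y$. The converse holds if $w(E)$ is nonspecial.*

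*Proof.* A change of origin transforms $w$ by an element of $\Gamma_{\lambda^p}$. This commutes with $\partial/\partial\lambda$, and so preserves transversality. We may therefore assume that $E$ is even and $|a|\le2p$.

Let $E$ be extremal. By (2.1), every subbundle of $\Phi_aE$ defined over $k(x^p)$ has gap at most $-2$. If $E$ were unbalanced, its maximal subbundle would give gap at least $2p-|a|\ge0$. Hence $E$ is trivial. By Lemma 2.1(i), every set $I$ of coinciding lines satisfies $2a_I<|a|$. So $E$ is $a$-light, and $2a_i<|a|$ for all $i$. If the latter inequalities fail, we take $Y$ empty.

Otherwise, Lemma 2.1 shows that a light bundle is extremal exactly when $S_a$ is unbalanced. Write $|a|=2d_a+2$. The condition is $H^0(S_a(d_a))\ne0$, which is the vanishing of a determinant of size $2d_a+2$. We define $Y$ by these determinants in local families of light bundles.

The cross-ratio determines a light bundle, except when the coinciding pair has $2a_I=|a|$. In that case neither choice is extremal. So $Y$ is well defined, and the converse in the proposition holds for all light bundles.

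To prove transversality, suppose that $\partial/\partial\lambda$ is tangent to $Y$ at a point corresponding to a cover $f$. The space $H^0(S_a(d_a))$ is one-dimensional. Hence $f$ deforms to first order with its values fixed and $c_2$ moving. The deformation is a section of $f^*T_{\mathbb P^1}$, a bundle of degree $2d_a$. It vanishes to order at least $a_i$ at $c_i$ for $i\ne2$. It vanishes to order exactly $a_2-1$ at $c_2$, since $p\nmid a_2$. This gives a nonzero section with $2d_a+1$ zeros, a contradiction.

Finally, $d_a<p$, so every pencil of degree $d_a$ has nonzero Wronskian. The Wronski map is then a linear projection of the Grassmannian without base points, and hence is finite. So $Y$ has finite fibers over $\lambda$. ∎

### 3.2. All the digits

Write $e=\sum_{j<s}a^{(j)}p^j$ in base $p$, and put
$$E_j(\lambda,v)=S_{\lfloor e/p^j\rfloor}(\lambda^{p^j},v),\qquad 1\le j\le s .$$
The bundle $E_s$ is trivial, with cross-ratio $v$. By (2.4), $E_j=\Phi_{a^{(j)}}E_{j+1}$ and $S_e=\Phi_{a^{(0)}}E_1$. A point $(\lambda,v)\in M\times M$ belongs to $H_e$ exactly when $E_1$ is extremal for $a^{(0)}$.

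**Lemma 3.2.** *At every point of $H_e$ all the bundles $E_j$ are regular.*

*Proof.* Put $q=p^j$. Let $S_b,S_{b'}$ be opposite odd vertices of $E_j$, with gaps $\delta,\delta'$. Their maximal subbundles give functions of $x^q$ whose gaps in $S_e$ are at least $q\delta-|e-qb|$ and $q\delta'-|e-qb'|$.

The cover has gap $2$, so both numbers are at most $-2$ by (2.1). Since $|e-qb|+|e-qb'|=4q$, we get $\delta+\delta'<4$. Hence $\delta=\delta'=1$. ∎

Assume that $H_e$ is nonempty. By Lemma 3.2, Proposition 2.4 applies to each digit $a^{(j)}$ with $j\ge1$. Define morphisms $w_j\colon M\times\mathbb P^1\to\mathbb P^1$ by
$$w_s=v,\qquad w_j=\varphi_{a^{(j)}}(\lambda^{p^j},w_{j+1}).$$
Let $Y$ be the curve associated with $a^{(0)}$, and put
$$Z=\{(\lambda,v)\in M\times\mathbb P^1:\ (\lambda,w_1(\lambda,v))\in Y\}.$$

**Proposition 3.3.** *The set $Z$ is a closed transversal curve containing $H_e$. Each of its nonvertical components has a dense open subset contained in $H_e$. If $w_1$ depends on $v$, then no component of $Z$ is vertical. Otherwise all of them are.*

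*Proof.* The morphism $w_1$ is a function of $\lambda^p$ and $v$. If $y(\lambda,w)$ is a local equation of $Y$, then along $Z$
$$\frac{\partial}{\partial\lambda}\,y(\lambda,w_1)=y_\lambda(\lambda,w_1)\ne0 .$$
So $Z$ is a transversal curve. It contains $H_e$ by Lemma 3.2 and Propositions 2.4 and 3.1.

Consider a nonvertical component, and suppose that some $w_j$ is identically special on it, that is, equal to $0$, $1$, $\infty$ or $\lambda^{p^j}$. Then on this component $w_1$ is a rational function of $\lambda^p$, possibly the constant $\infty$. Its graph lies in $Y$ and is tangent to $\partial/\partial\lambda$, which is impossible.

Thus all the $w_j$ are nonspecial at a general point of the component. By descending induction, Proposition 2.4 shows that $E_j$ is regular there, with invariant $w_j$. By Proposition 3.1 the bundle $E_1$ is extremal, so the point lies in $H_e$.

Finally, $w_1$ is a morphism, so its degree on $\{\lambda\}\times\mathbb P^1$ is independent of $\lambda\in M$. If this degree is zero, all components of $Z$ are vertical. If it is positive, a vertical component of $Z$ would give one of $Y$. ∎

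## § 4. Collision of two ramification points

Let $K$ be an algebraic closure of $k((\lambda))$, and let $f$ be a cover of type $e$ over $K$ with marked points $c(\lambda)$. The coordinates $x$ and $x'=x/\lambda$ define two Gauss norms on $K(x)$. In this section bars denote reductions and $|\cdot|$ denotes a norm.

For either coordinate, we can compose $f$ with a Möbius transformation so that its reduction is nonconstant. This reduction is well defined up to Möbius transformations of the target.

### 4.1. Separability of the limit

**Proposition 4.1.** *Both reductions of $f$ are separable.*

*Proof.* Let $D^{(n)}$ be the Hasse derivatives, so that $f(x+z)=\sum D^{(n)}f\cdot z^n$. They do not increase the Gauss norm. Consider the series
$$U=\frac{f'(x+z)}{f'(x)},\qquad A=\frac{f(x+z)-f(x)}{zf'(x)}=\sum a_nz^n,\qquad B=\frac U{A^2}=\sum b_nz^n.$$
The coefficients of $U$ are integral, and $a_n=D^{(n+1)}f/f'$. If $\bar f$ is nonconstant, then $\max_{n>0}|D^{(n)}f|=1$. So $\bar f$ is separable exactly when all the $a_n$ are integral.

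Put $\kappa=1$ for odd $p$ and $\kappa=2$ for $p=2$. The following observation holds for any valuation for which $U$ is integral.

$(*)$ *If $a_n$ is the first nonintegral coefficient of $A$, then $b_{\kappa n}$ is the first nonintegral coefficient of $B$. It differs by an integral element from $-2a_n$ if $p$ is odd, and from $a_n^2$ if $p=2$.*

*Step 1. Choice of a coordinate.* The series $B$ is invariant under Möbius transformations of $f$. The differential $b_j(dx)^j$ is also invariant under rescaling of $x$. It is regular away from the marked points.

At a marked point it has a pole of order at most $j$. Indeed, by tameness, $U$ and $A$ have regular coefficients there after $z$ is replaced by $(x-c_i)z$, or by $xz$ at infinity. Thus
$$b_j=\frac{R(x)}{(x(x-\lambda)(x-1))^j},\qquad R=\sum_{l\le 2j}R_lx^l .$$
The norms of this differential in the two coordinates are $\max|R_l|$ and $\max|R_l\lambda^{l-j}|$.

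Suppose that both norms of some constant multiple of it are at most $1$. Then the terms with $l<j$ disappear in the first reduction, and those with $l>j$ disappear in the second. So in either coordinate the reduction has the form
$$\frac{R^\circ(x)\,(dx)^j}{(x(x-1))^j},\qquad \deg R^\circ\le j.\tag{4.1}$$

Assume that the proposition fails. Take the least $i$ for which one of the two norms of $b_i(dx)^i$ exceeds $1$. Choose a coordinate in which this norm is largest, and denote that coordinate by $x$.

By $(*)$ we have $i=\kappa(q-1)$, where $q$ is the least positive integer with $|D^{(q)}f|>|f'|$. Every $D^{(n)}$ is a constant multiple of a product of operators $D^{(p^l)}$ with $p^l\le n$. Hence $q>1$ is a power of $p$.

*Step 2. An auxiliary function.* The basis $1,x,\dots,x^{q-1}$ of $K(x)$ over $K(x^q)$ is orthogonal for the Gauss norm. Write $f=f_0+\varepsilon h$, where $f_0\in K(x^q)$ is the component along $1$, $\varepsilon\in K$ and $|h|=1$. Then $\bar h\notin k(x^q)$, so
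$$|\varepsilon|=\max_{0<n<q}|D^{(n)}f|=|f'|.$$
In particular $\bar h'\ne0$.

The leading part of $D^{(q)}f$ is $D^{(q)}f_0\in K(x^q)$. So $a_{q-1}$, rescaled to have norm $1$, reduces to $g/\bar h'$ for some nonzero $g\in k(x^q)$. Put $\eta=\bar h/g$. By $(*)$ and (4.1),
$$d\eta=\frac{(x(x-1))^{q-1}}{R_1(x)}\,dx\tag{4.2}$$
for a nonzero polynomial $R_1$ of degree at most $q-1$.

*Step 3. Local expansions.* At a point $y\in\mathbb P^1(k)$, expand $\eta$ in powers of $x-y$, or of $1/x$ if $y=\infty$. Let $m_y$ be the least exponent that occurs and is not divisible by $q$. We claim that $p\nmid m_y$. It is enough to prove the same assertion for $\bar h$.

Put $\tau=x-y$, or $\tau=x$ at infinity. For $j<i$, the $j$th coefficient of the series $B$ formed from $\bar h$ is $\bar b_j$. By (4.1), $\tau^j\bar b_j$ is regular at $y$. Apply $(*)$ to $\bar h$ and the valuation at $y$, with $z$ replaced by $\tau z$. We obtain
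$$\operatorname{ord}_y(\tau^nD^{(n)}\bar h)\ge\operatorname{ord}_y(\tau\bar h'),\q\ \ 0<n<q .$$
If the exponent in question were exactly divisible by $p^l>1$, this would fail for $n=p^l$. The claim follows, and it gives $m_y=\operatorname{ord}_y(d\eta)+1$.

*Step 4. Counting zeros.* Let $T$ consist of $0,1,\infty$ and the roots of $R_1$. By (4.2), we have $m_0,m_1\le q$ and $m_\infty\le-q$, while $m_y\le0$ at the other points of $T$. Outside $T$ we have $m_y=1$. Hence the divisor $\Delta=\sum_{y\in T}\lceil m_y/q\rceil\,[y^q]$ has degree at most $1$, and $H^1(\mathbb P^1,\mathcal O(-\Delta))=0$.

We can therefore find $u\in k(x^q)$ such that $\eta-u$ has order exactly $m_y$ at each $y\in T$ and is regular elsewhere. The divisor of $d\eta$ is supported on $T$ and has degree $-2$. Thus
$$0=\deg\operatorname{div}(\eta-u)\ge\sum_{y\in T}m_y=\#T-2\ge1,$$
a contradiction. ∎

### 4.2. The branches

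**Proposition 4.2.** *The points $(\lambda,v)$ of $H_e(K)$ are in bijection with $A_0$. The point corresponding to $m$ has $v\in\lambda^mk[[\lambda]]^\times$.*

*Proof.* *The invariant $m$.* Let $f$ be a cover. Choose a basis $P,Q$ of its pencil that is orthogonal for both Gauss norms. Normalize both polynomials to have norm $1$ in the coordinate $x$. Let their norms in the coordinate $x'$ be $|\lambda|^\alpha$ and $|\lambda|^\beta$, with $\alpha\ge\beta$.

Denote the reductions in $x$ by $\bar P,\bar Q$, and the normalized reductions in $x'$ by $\tilde P,\tilde Q$. Comparing coefficients gives
$$\operatorname{ord}_0\bar P\ge\alpha\ge\deg\tilde P,\qquad \operatorname{ord}_0\bar Q\ge\beta\ge\deg\tilde Q.\tag{4.3}$$

The Wronskian of $P,Q$ is $Cx^{e_1-1}(x-\lambda)^{e_2-1}(x-1)^{e_3-1}$ for some $C\in K$. Proposition 4.1 implies that $|C|=1$ and $\alpha+\beta=e_1+e_2-1$. So the Wronskian of $\bar P,\bar Q$ has order $\alpha+\beta-1$ at zero, and that of $\tilde P,\tilde Q$ has degree $\alpha+\beta-1$. This forces equality throughout (4.3). It also shows that $m=\alpha-\beta$ is prime to $p$.

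At the limit of $c_i$, the appropriate reduced pencil has a member vanishing to order at least $e_i$, while its Wronskian vanishes to order $e_i-1$. Its vanishing orders there are thus $0$ and $e_i$. Consequently $\tilde P/\tilde Q$ and $\bar P/\bar Q$ are three-point covers with indices $(e_1,e_2,m)$ and $(m,e_3,e_4)$.

By Lemma 2.2, $m\in A_0$, and each of these covers has three distinct values. It follows that the cross-ratio $v$ of the values of $f$ has valuation $m$.

*Existence and uniqueness.* Conversely, fix $m\in A_0$. Define $\alpha,\beta$ by $\alpha-\beta=m$ and $\alpha+\beta=e_1+e_2-1$. Let $P_0/Q_0$ be the cover with indices $(e_1,e_2,m)$ that fixes $0,1,\infty$. We take $P_0$ monic of degree $\alpha$. Then $Q_0$ has degree $\beta$; denote its leading coefficient by $\rho$.

Put $v=s\lambda^m$, where $s$ is an invertible parameter, and consider the polynomial vector
$$\Psi=\bigl(\lambda^\alpha P_0(x/\lambda),\ s^{-1}\lambda^\beta Q_0(x/\lambda)\bigr).$$
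Both $\Psi$ and $x(x-\lambda)\Psi'$ satisfy the conditions defining $S_e$ at $0$ and $\lambda$. Their determinant is $\pm m\rho s^{-1}x^{e_1}(x-\lambda)^{e_2}$. Hence they form a basis of the module defined by these two conditions. This basis, together with the conditions at $1$ and $\infty$, extends $S_e(\lambda,s\lambda^m)$ to a family of vector bundles across $\lambda=0$.

At $\lambda=0$ the module consists of the pairs $(P,Q)$ with
$$x^\alpha\mid P,\qquad x^\beta\mid Q,\qquad s\,[x^\beta]Q=\rho\,[x^\alpha]P.\tag{4.4}$$
Consider the pairs of degree at most $d$ that satisfy the two divisibility conditions and the conditions at $1,\infty$. By Lemma 2.2 and (2.1), they form a line. It is spanned by $x^\beta$ times the pair defining the cover with indices $(m,e_3,e_4)$.

Both coefficients in (4.4) are nonzero for this pair. The remaining equation therefore has a single simple root $s_0\ne0$.

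Thus the determinantal divisor $H^0(S_e(d))\ne0$ meets the line $\lambda=0$ transversally at the single point $s_0$. By Hensel's lemma it has exactly one $K$-point with $s$ a unit, and this point has $s\in k[[\lambda]]$. The corresponding function has separable reduction, so it is separable. By Lemma 2.1 it is a cover of type $e$. ∎

Renumbering the marked points transforms $\lambda$ and $v$ by the same Möbius transformation. Proposition 4.2 therefore applies at $\lambda=1$ and $\lambda=\infty$, with the sets $A_1$ and $A_\infty$. In particular, all three sets have the same cardinality.

## § 5. Computation of the Hurwitz numbers

### 5.1. Self-intersection

*Proof of Theorem 1.2.* Since $N>0$, the curve $Z$ has a nonvertical component. By Proposition 3.3, it has no vertical ones, and it is the closure of $H_e$ in $M\times\mathbb P^1$. So this closure is transversal. Proposition 4.2 describes all its branches over $\lambda=0,1,\infty$. ∎

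*Proof of Theorem 1.1.* The curve $\overline H_e$ has degree $N$ over the $\lambda$-line and degree $h=h_p(e)$ over the $v$-line. Its self-intersection in $\mathbb P^1\times\mathbb P^1$ is $2Nh$.

Choose a regular vector field $\vartheta$ on the $\lambda$-line whose two zeros lie in $M$. Applying $\vartheta$ to local equations of $\overline H_e$ gives a section of the restriction of $\mathcal O(\overline H_e)$ to $\overline H_e$. We count its zeros on the normalization.

By transversality, the zeros over $M$ come only from those of $\vartheta$. They contribute $2N$.

Near $(0,0)$ the curve has the equation $\prod_{m\in A_0}(v-v_m(\lambda))=0$, where $v_m$ has order $m$ and $p\nmid m$. On the branch indexed by $m$, our section therefore has order
$$(m-1)+\sum_{m'\ne m}\min(m,m')=\sum_{m'\in A_0}\min(m,m')-1 .$$
The same calculation applies at $(1,1)$ and $(\infty,\infty)$. Adding up, we obtain
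$$2Nh=2N+\sum_\sigma\sum_{m,m'\in A_\sigma}\min(m,m')-3N,$$
which is the required formula. ∎

### 5.2. Small indices

Suppose that all $e_i<p$. Put
$$x_0=\tfrac12|e_1+e_2-e_3-e_4|,\quad x_1=\tfrac12|e_2+e_3-e_1-e_4|,\quad x_\infty=\tfrac12|e_2+e_4-e_1-e_3|.$$
For $a,b<p$, a triple $(a,b,m)$ with odd sum is admissible exactly when $|a-b|<m<\min(a+b,\,2p-a-b)$. So $A_0$ is an arithmetic progression with difference $2$ and first term $x_1+x_\infty+1$, and similarly for the other two sets. The common length is
$$N=\max\Bigl(0,\ \min_i\{e_i,\ d+1-e_i,\ p-e_i,\ p+e_i-d-1\}\Bigr).\tag{5.1}$$

The sum of $\min(m,m')$ over $m,m'\in\{1,3,\dots,2N-1\}$ is $N(2N^2+1)/3$. Theorem 1.1 therefore gives
$$h_p(e)=N(N+x_0+x_1+x_\infty).\tag{5.2}$$
This also holds for $N=0$, because here $Z=Y$ has no vertical components.

Put $\nu=\min_i\{e_i,d+1-e_i\}$, so that $x_0+x_1+x_\infty=d+1-2\nu$, and assume $N>0$. For $d<p$ we have $N=\nu$, and (5.2) is the formula of Liu and Osserman. For $d\ge p$ we have $N=\nu-(d+1-p)$, and (5.2) becomes
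$$h_p(e)=h_0(e)-p(d+1-p).$$
At $d=p$ this is the formula of Bouw and Osserman.

We shall need one more number. By Theorem 1.2, the number of points of $Y$ with $v=0$ is
$$h_p(e)-\sum_{m\in A_0}m=Nx_0.\tag{5.3}$$

### 5.3. Covers with fixed ramification points

*Proof of Theorem 1.3.* We have $E_1=S_b(\lambda^p,v)$. The inequality $p|b|+4\le|e|$ gives $|b|\le2p-3$. So every even vertex $S_u$ of $E_1$ has $|u|\le2p$.

Put $t_i=b_i+\frac12$. If $2t_i>|t|$ for some $i$, then $E_1$ is never regular, and $H_e$ is empty by Lemma 3.2. Assume from now on that $2t_i\le|t|$ for all $i$. By the proof of Proposition 2.4, $E_1$ is regular on all of $M\times M$.

By Lemma 2.1, an even vertex $S_u$ can be unbalanced for only two reasons:

1. $(\lambda^p,v)\in H_u$. For each $\lambda$ this happens for finitely many $v$, since the covers of type $u$ have degree less than $p$.
2. $2t_i=|t|$ for some $i$, and $u$ is obtained from $b$ by increasing $b_i$ by one.

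*Suppose that $2t_i<|t|$ for all $i$.* Then $w_1$ is nonspecial at a general point. Let $u=b+(1,1,1,1)$ if $|b|$ is even. If $|b|$ is odd, also decrease a largest entry of this vector by one. In both cases $1\le u_i<|u|/2\le p$, so $N(u)>0$ by (5.1).

Thus $w_1$ is special along a curve dominating the $\lambda$-line, and so it depends on $v$. If $H_e$ were nonempty, Proposition 3.3 would give $N(e)>0$. Hence $h_p(e)=0$.

*Suppose that $2t_1=|t|$,* that is, $b_1=b_2+b_3+b_4+1$. Then $w_1$ is special everywhere, so it is independent of $v$. For each $\lambda$ and all but finitely many $v$, the only unbalanced even vertex is $b+(1,0,0,0)$.

Move the origin to $b+(0,1,0,0)$. We obtain the trivial bundle in which $\ell_1=\ell_2$ and no other lines coincide. The last digit becomes $a'=(a_1,p-a_2,a_3,a_4)$. Hence $h_p(e)$ is the number of $\lambda\in M$ for which this bundle is extremal for $a'$. Note that
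$$\tfrac12(a'_3+a'_4-a'_1-a'_2)=d+1-e_1>0 .$$

If $|a'|\le2p$, our bundle is therefore $a'$-light. If $|a'|>2p$, change the origin at all four points. The result is trivial with $\ell_3=\ell_4$, and it is light for the weights $p-a'_i$.

In either case, the proof of Proposition 3.1 shows that the values of $\lambda$ in question are those for which $(\lambda,0)$ lies on the curve $Y$ of the type $a'$. By (5.3), their number is $(d+1-e_1)N(a')$. ∎

For example, let $p=3$ and $e=(4,2,2,2)$. Then $N=0$ and $h_3(e)=1$, whereas $h_0(e)=4$.

### 5.4. On the remaining types

Let $N=0$ and $d>p^2-p$. Proposition 3.3 still applies, and shows that the covers lie over finitely many values of $\lambda$. The argument of Sec. 5.1 gives no information about their number, since a union of vertical lines has self-intersection zero. Moreover, an intermediate invariant $w_j$ may be special along a whole vertical component of $Z$. Our argument then does not decide whether this component carries covers. We leave these types open.
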